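\documentclass[prl,floatfix,aps,reprint,letterpaper]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}

\begin{document}
\title{Heralded weight-four parity measurements with exact crosstalk cancellation in the surface code architecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a weight-four parity measurement that, whenever it is accepted, leaves the state within each parity subspace exactly unchanged. This holds for all unknown, repeatable, coherent crosstalk that conserves the data-qubit $Z$ operators, whatever its strength or weight and whether or not it commutes with the entangling drive. The protocol repeats an uncorrected check eight times with pairs of data flips in between, and raises a flag if the outcomes disagree. We prove that eight uses of the interaction are needed even for first-order cancellation, and that with Pauli pulses on the data the flag cannot be avoided. We then treat an arbitrary static five-qubit error of relative size $\epsilon\le 1/10$. The shortest cross-resonance drive time giving total error $\delta\le\epsilon$, flags included, is $\Theta[\log(1/\delta)/\log(1/\epsilon)]$ gate times, and polylogarithmically many pulses attain it. All results are analytical and assume ideal single-qubit pulses.
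\end{abstract}

\maketitle

Quantum error correction depends on measurements that reveal a parity and nothing else. In the surface code~\cite{Bravyi,Fowler} these are the weight-four checks $ZZZZ$ and $XXXX$, each read out through one syndrome qubit. The connectivity that makes such a check possible also lets every drive act on qubits it was not meant for. The resulting crosstalk can corrupt the outcome, and it can disturb the data even when the outcome is right.

Takita \emph{et al.}~\cite{Takita} realized both checks with cross-resonance (CR) gates on five transmons. They traced the dominant error to $Z$ interactions on spectator qubits, suppressed it with a four-pulse echo, and obtained the correct parity with probabilities 0.774 and 0.795. That echo flips all spectators together, so it does not refocus two-spectator terms, and higher-order interactions were left as an open problem. Surface codes have since been operated below threshold~\cite{Google}. Crosstalk has been reduced further with rotary echoes~\cite{Sundaresan}, simultaneous CR drives~\cite{Itoko,Xu,WangDeng} and optimized pulses~\cite{Goldschmidt,Le}. Concatenated sequences reach any finite order, at a length exponential in that order~\cite{Hill,KLV}. These methods leave a residual error that goes unannounced, as does randomized compiling, which makes the error stochastic~\cite{Wallman}. Stabilizer slicing is exact, but at weight four it needs native three-body gates and covers only matched over-rotations~\cite{Debroy}.

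In this Letter we cancel the back-action of crosstalk exactly, for every interaction that conserves the data $Z$ operators. What remains is a heralded failure and a small chance of a wrong outcome. We show that neither the number of rounds nor the need for a herald can be improved. We then suppress the failures, for a completely general static error, in a time that is optimal up to a constant factor. To our knowledge neither exact cancellation for this class of errors nor the tight time bound has been obtained before. We report no experiment and claim no improvement on any measured fidelity.

The plaquette consists of data qubits $D_1,\dots,D_4$ and a syndrome qubit $S$. We label data states by $z\in\{0,1\}^4$, add strings modulo two, and write $\Pi_0$ and $\Pi_1$ for the projectors on even and odd parity. The $XXXX$ check is the $ZZZZ$ check between two layers of Hadamard gates, so we treat only the latter. Single-qubit pulses, readout and reset are taken to be ideal and instantaneous.

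A \emph{round} prepares $S$ in $\ket0$, applies a unitary
\begin{equation}
W=\sum_z \ket z\bra z\otimes W_z ,
\label{eq:W}
\end{equation}
and measures $S$. The sixteen matrices $W_z\in U(2)$ are unknown and arbitrary, but are the same in every round. We call operators of this form \emph{block diagonal}. The class contains spectator $Z$ strings of every weight, errors in the CR rates and phases, and target--spectator $ZZ$ couplings, which do not commute with the CR interaction. It also contains any systematic error in pulses applied to $S$ during the round. It includes the crosstalk model of Ref.~\cite{Takita}, provided that a data qubit serving as a CR target receives Hadamard gates immediately before and after its gate.

Outcome $m$ multiplies $\ket z$ by $k_m(z)=\bra mW_z\ket0$. Let $\eta$ be the largest probability, over the sixteen inputs, that a round reports the wrong parity. This is the kind of quantity tabulated in Ref.~\cite{Takita}. It says nothing about the phases of $k_m(z)$, so a round with $\eta=0$ can still destroy an encoded state. We therefore judge a protocol by $\delta$, half its diamond-norm distance from the ideal projective parity measurement. A flag counts as an error in $\delta$.

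\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{ccc|ccc}
Round & Frame $g$ & Then flip & Round & Frame $g$ & Then flip\\ \hline
1 & 0000 & $D_1D_2$ & 5 & 0101 & $D_1D_2$\\
2 & 1100 & $D_2D_3$ & 6 & 1001 & $D_2D_3$\\
3 & 1010 & $D_1D_2$ & 7 & 1111 & $D_1D_2$\\
4 & 0110 & $D_3D_4$ & 8 & 0011 & $D_3D_4$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:1}\textbf{The eight-round check.} The accumulated $X$ flips $g$ run once through the even-weight strings and return to 0000. The result is accepted if all eight outcomes agree, and flagged otherwise.}
\end{table}

Our protocol is given in Table~\ref{tab:1}. Its frames form the group $G$ of even-weight strings. A flip in $G$ preserves parity, and $z+G$ is the entire parity class of $z$. If all eight rounds return $m$, the state $\ket z$ is multiplied by
\begin{equation}
\prod_{g\in G}k_m(z+g)=\prod_{y\in z+G}k_m(y).
\label{eq:orbit}
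\end{equation}
The right-hand side depends on $z$ only through its parity. The readouts are essential here. They replace the matrices $W_z$, whose order matters, by numbers, whose order does not. This gives our first result.

\emph{(i) Exact cancellation.} For every $W$ of the form (\ref{eq:W}), the Kraus operator for accepted outcome $m$ is exactly
\begin{equation}
K_m=a_m\Pi_m+b_m\Pi_{1-m},
\label{eq:K}
\end{equation}
with $|a_m|^2\ge(1-\eta)^8$ and $|b_m|^2\le\eta^8$. The flag is raised with probability at most $8\eta$, and
\begin{equation}
\delta\le 8\eta+\eta^4\le9\eta .
\label{eq:delta}
\end{equation}

The bounds on $a_m$ and $b_m$ follow factor by factor from Eq.~(\ref{eq:orbit}), and Eq.~(\ref{eq:delta}) is derived in the Supplemental Material. An accepted state of definite parity, together with any entanglement it has with other qubits, is thus returned unchanged. Interactions among the data qubits alone do not affect $\eta$, so they cancel at any strength without adding flags. Within this model, the sixteen-entry truth table of one round bounds the error of the whole measurement.

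The closest precedent is the double heralding of Barrett and Kok~\cite{Barrett}, where two detections separated by bit flips remove unknown amplitudes from a two-qubit projection. Equation~(\ref{eq:orbit}) combines that idea with the group averaging of dynamical decoupling~\cite{Zanardi,Viola}. Repetition was also used by Liu \emph{et al.}~\cite{Liu} for two-qubit parity projections with a known, common gate angle. Ryan \emph{et al.}~\cite{Ryan} recently distinguished population-only from phase-preserving parity maps of an oscillator, and designed both to finite order in pulse-area error. For qubits, result (i) turns any population-only map into a phase-preserving projection without knowledge of the phases.

The next two results show that the cost of this protocol is forced. In both, an unknown block-diagonal Hamiltonian acts during $n\ge1$ intervals of arbitrary positive lengths. Repeated use of $W$ is the case of equal lengths.

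\emph{(ii) Eight uses are necessary.} Allow any operations on the five qubits between the intervals, including measurement, feedback and post-selection. Suppose that some branch of the protocol acts on even-parity states as a nonzero multiple of the identity, and continues to do so to first order in every block-diagonal perturbation. Then that branch has $n\ge8$.

The fewest uses that could give first-order cancellation therefore already give exact cancellation.

\emph{(iii) The flag is necessary.} Allow Pauli pulses on the data, and arbitrary pulses and projective readouts on $S$. No finite protocol that reads $S$ after an interval of interaction can have \emph{all} its Kraus operators of the form $a\Pi_0+b\Pi_1$, up to Pauli corrections, on an open set of block-diagonal Hamiltonians.

Results (i)--(iii) hold at any weight $w\ge2$ with $2^{w-1}$ in place of eight. The term $\eta^4$ then becomes $\eta^{2^{w-2}}$.

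Flags cannot be eliminated, but they can be made very rare. Because phases cancel automatically, a round only has to get the populations right. Consider simultaneous CR drives~\cite{Itoko} with the data as controls,
\begin{equation}
H=H_0+V,\qquad H_0=\frac{\pi}{4\tau}\sum_{i=1}^4Z_iX_S .
\label{eq:H}
\end{equation}
In the gate time $\tau$, $H_0$ flips $S$ exactly when the parity is odd. We now let $V$ be \emph{any} static Hermitian operator on the five qubits with $\|V\|\tau\le\epsilon$. It may flip data qubits.

We build each round from $L$ blocks of duration $\tau$. Within a block, nested Uhrig pulses~\cite{Uhrig,Yang,WangLiu} enforce conservation of $X_S$ and of the four $Z_i$. Up to a small remainder, this leaves an unknown phase and an unknown rotation angle for each $z$. Phase shifts of $S$ between the blocks then suppress the angle error by quantum signal processing~\cite{LYC,Gilyen}. They are chosen so that the single readout is as reliable as a majority vote over $L$ blocks. The unknown phases are left for Table~\ref{tab:1} to remove.

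\emph{(iv) Optimal time.} Let $0<\delta\le\epsilon<1/3$. There is a protocol whose error is at most $\delta$ for every $V$ with $\|V\|\tau\le\epsilon$, and whose total drive time $T$ satisfies
\begin{equation}
\frac T\tau\le 8\left[\frac{\ln(3/\delta)}{\ln[1/(3\epsilon)]}+3\right].
\label{eq:upper}
\end{equation}
When $V$ is block diagonal, its accepted Kraus operators have the exact form (\ref{eq:K}). Conversely, consider any protocol made of evolution under $H$, single-qubit unitaries on the data, arbitrary operations on $S$, and feedback. If it has the same error guarantee, its longest branch has
\begin{equation}
\frac T\tau\ge\frac{\ln[1/(8\delta)]}{8\pi e\,\ln(2\pi/\epsilon)} .
\label{eq:lower}
\end{equation}

For $\delta\le\epsilon\le1/10$ the two bounds agree up to a constant factor, so the optimal time is $\Theta[\tau\log(1/\delta)/\log(1/\epsilon)]$. In this range the protocol uses $O[\log^6(1/\delta)]$ pulses. If $V$ is known to be block diagonal, $O[\log^2(1/\delta)]$ pulses on $S$ suffice, and the data receive only the sixteen flips of Table~\ref{tab:1}, however small $\delta$ is.

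Isolating a coupling and then correcting its strength is the strategy of Hill~\cite{Hill}, whose isolation step needs a number of pulses growing as a power of $1/\delta$. Polylogarithmic sequences were known for refocusing~\cite{Sardharwalla} and for pure amplitude errors~\cite{LYC}, and speed limits for first-order robustness~\cite{Zeng,Balada}. Result (iv) gives matching time bounds, at every accuracy, for a full parity measurement under an arbitrary static error.

The eight rounds do not grow with the code. Color the data qubits of a rotated surface code by their coordinates modulo two, and apply Table~\ref{tab:1} to the four colors. If the crosstalk stays within each plaquette, Eq.~(\ref{eq:K}) holds for all accepted checks of a layer at once. The errors that the layer causes on a code state are then confined to the flagged plaquettes, so their locations are known to the decoder.

The protocol does not remove decoherence, and it lengthens the exposure to it. On the device of Ref.~\cite{Takita}, eight readouts alone would take about 10~$\mu$s, against coherence times of 31--45~$\mu$s, so we would not expect a gain there. Exactness also requires accurate data flips and crosstalk that does not drift during the check. If each round with its flips departs from our assumptions by at most $\kappa$ in half diamond norm, $\delta$ increases by at most $8\kappa$. Memoryless noise on $S$, readout errors and data dephasing leave the accepted operation within a parity class exactly a stochastic Pauli channel, with no coherent part.

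In summary, the higher-order spectator interactions left open in Ref.~\cite{Takita} need not be characterized or cancelled term by term. Eight rounds remove the back-action of all of them from every accepted measurement, and no smaller number can. The protocol is suited to devices on which slowly varying crosstalk outweighs decoherence. Finding the best trade-off between these two sources of error remains open.

\clearpage
\onecolumngrid

\section{Supplementary material for `Heralded weight-four parity measurements with exact crosstalk cancellation in the surface code architecture'}

\subsection{Error of the eight-round check}

In frame $g$, a round with outcome $m$ multiplies $\ket z$ by $k_m(z+g)$. The frames return to 0000, so a unanimous record gives Eq.~(\ref{eq:orbit}). If $z$ has parity $m$, every factor has squared modulus at least $1-\eta$. Otherwise every factor has squared modulus at most $\eta$. This proves Eq.~(\ref{eq:K}) and its bounds.

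Let $\psi$ be a pure state of the data and a reference system, and put $\psi_m=\Pi_m\psi$. The flag probability $f$ obeys
\[
f+\sum_m|b_m|^2\|\psi_{1-m}\|^2=\sum_m(1-|a_m|^2)\|\psi_m\|^2\le1-(1-\eta)^8\le8\eta .
\]
For outcome $m$ the ideal unnormalized output is $\psi_m$, and the actual one is $a_m\psi_m+b_m\psi_{1-m}$. The trace norm of the difference between the two complete outputs is therefore at most
\[
f+\sum_m\Big[(1-|a_m|^2)\|\psi_m\|^2+|b_m|^2\|\psi_{1-m}\|^2+2|a_mb_m|\,\|\psi_0\|\|\psi_1\|\Big]\le16\eta+2\eta^4 .
\]
Here we used $2\|\psi_0\|\|\psi_1\|\le1$ and $|b_m|\le\eta^4$. Halving gives Eq.~(\ref{eq:delta}), which completes (i). The bound $8\kappa$ in the main text follows by replacing the rounds one at a time.

\subsection{Minimum number of uses}

We prove (ii) by counting rank, in the spirit of the lower bounds on decoupling in Ref.~\cite{Wocjan}. Let $\bar H$ be the nominal block-diagonal Hamiltonian. Once the measurement record is fixed, the Kraus operator on the data has the form
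\[
K(V)=A_ne^{-it_n(\bar H+V)}A_{n-1}\cdots A_1e^{-it_1(\bar H+V)}A_0,\qquad t_j>0 .
\]
The linear maps $A_j$ do not depend on $V$, and $A_0$ and $A_n$ include the preparation and final readout of $S$. Put $\Delta_V=\partial_sK(sV)|_{s=0}$. The hypothesis is that $K(0)\Pi_0=c\Pi_0$ with $c\ne0$, and that $\Delta_V\Pi_0=\lambda_V\Pi_0$ for every block-diagonal Hermitian $V$.

Diagonalize each block of $\bar H$. This gives 32 block-diagonal rank-one projectors $P$ that commute with $\bar H$ and sum to the identity. For each of them,
\[
\partial_se^{-it(\bar H+sP)}\big|_{s=0}=-itPe^{-it\bar H}.
\]
Hence $\Delta_P$ is a sum of $n$ operators of rank at most one. Summing over $P$ gives
\[
\sum_P\Delta_P=-i\Big(\sum_jt_j\Big)K(0),\qquad\text{so}\qquad\sum_P\lambda_P=-ic\sum_jt_j\ne0 .
\]
Some $\lambda_P$ is therefore nonzero, and for that projector $8=\operatorname{rank}\Pi_0=\operatorname{rank}(\Delta_P\Pi_0)\le n$. At weight $w$ the rank of $\Pi_0$ is $2^{w-1}$.

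\subsection{Necessity of the flag}

To prove (iii), suppose that such a protocol exists, and write the Hamiltonian as $\sum_y\ket y\bra y\otimes h_y$. Consider the first readout of $S$ that follows an interval of interaction. A reset counts as a readout. We condition on all earlier classical choices and outcomes, which are independent of the data.

The traces of the $h_y$ and the $Z$ parts of the data pulses do not affect this readout. We may therefore take the $h_y$ traceless. For input $z$, the probability of outcome 0 is $p_z=|(B_z)_{00}|^2$, where
\[
B_z=A_ne^{-it_nh_{z+g_n}}A_{n-1}\cdots A_1e^{-it_1h_{z+g_1}}A_0 .
\]
Here the $A_j\in SU(2)$ are the pulses on $S$, and the $g_j$ are the accumulated data flips.

Summing $K^\dagger K$ over all complete records that extend this outcome gives $\sum_zp_z\ket z\bra z$. By assumption each term is a combination of $\Pi_0$ and $\Pi_1$. Thus $p_z=p_{z'}$ whenever $z$ and $z'$ have the same parity.

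Since $B_z\in SU(2)$, we can write $p_z=(B_z)_{00}(B_z)_{11}$. This expression is an entire function of the three Pauli coefficients of each $h_y$. The identity $p_z=p_{z'}$ holds on an open set of real coefficients, so it holds for all complex ones. Substitute
\[
h_y=is(2P_y-1),\qquad P_y=\frac{u_yv_y^{T}}{v_y^{T}u_y},
\]
with $u_y,v_y\in\mathbb C^2$ and $s$ real. Then $e^{-ith_y}=e^{ts}P_y+e^{-ts}(1-P_y)$, and
\[
\lim_{s\to\infty}e^{-2s\sum_jt_j}\,p_z=c_z^2\,(A_nu_{z+g_n})_0\,(A_nu_{z+g_n})_1\,(v_{z+g_1}^TA_0)_0\,(v_{z+g_1}^TA_0)_1,
\]
where
\[
c_z=\frac{\prod_{j=1}^{n-1}v_{z+g_{j+1}}^TA_ju_{z+g_j}}{\prod_{j=1}^nv_{z+g_j}^Tu_{z+g_j}} .
\]

Fix distinct $z$ and $z'$ of equal parity. Choose $u_{z+g_n}=A_n^{-1}\ket1$, and $u_y=A_n^{-1}(\ket0+\ket1)$ for every other $y$. Each factor involving a vector $v_y$ is then a nonzero linear form in that vector. There are finitely many such factors, so we can choose the $v_y$ to make all of them nonzero. The limit now vanishes for $z$ and does not vanish for $z'$. This contradicts $p_z=p_{z'}$.

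\subsection{Construction of the time-optimal check}

We use two published results.

The first is the nested Uhrig theorem of Wang and Liu~\cite{WangLiu}. Let $\Omega_1,\dots,\Omega_5$ be commuting Hermitian unitaries and let $N$ be even. Put
\[
f_j=\sin^2\frac{(j+1)\pi}{2N+2}-\sin^2\frac{j\pi}{2N+2},\qquad j=0,\dots,N,
\]
and define $U_0(t)=e^{-iHt}$ and
\[
U_l(t)=U_{l-1}(f_Nt)\,\Omega_l\,U_{l-1}(f_{N-1}t)\,\Omega_l\cdots\Omega_l\,U_{l-1}(f_0t).
\]
Then $[U_l(t),\Omega_{l'}]=O(t^{N+1})$ for all $l'\le l$ and every time-independent bounded $H$.

The second is Theorem 3 of Ref.~\cite{Gilyen}. Let $P$ and $Q$ be complex polynomials of degrees at most $L$ and $L-1$, with the parities of $L$ and $L-1$. Suppose that $|P(a)|^2+(1-a^2)|Q(a)|^2=1$ on $[-1,1]$. Then there are real phases $\phi_0,\dots,\phi_L$ such that
\begin{equation}
\bra0e^{i\phi_0Z}\prod_{j=1}^L\big(e^{i\vartheta X}e^{i\phi_jZ}\big)\ket0=P(\cos\vartheta)
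\label{eq:qsp}
\end{equation}
for $0\le\vartheta\le\pi$. Conjugation by $Z$ extends this to negative $\vartheta$.

\emph{One block.} Take $(\Omega_1,\dots,\Omega_5)=(X_S,Z_1,Z_2,Z_3,Z_4)$ and $U=U_5(\tau)$. The pulses commute with $H_0$, and their product is the identity because $N$ is even. In the frame of the pulses the Hamiltonian is thus $H_0+V(t)$, with $\|V(t)\|=\|V\|$. It follows that $\|U-e^{-iH_0\tau}\|\le\epsilon$.

Since $\|H_0\|\tau=\pi$, the $n$th Dyson term of $U$ has norm at most $\Lambda^n/n!$, where $\Lambda=\pi+1/3$. By the first result, the terms with $n\le N$ commute with all five $\Omega_l$. Their sum is therefore diagonal in the joint eigenbasis of the $\Omega_l$. It differs from $U$ by at most
\[
\gamma=\sum_{n>N}\frac{\Lambda^n}{n!}\le\frac{e^\Lambda\Lambda^{N+1}}{(N+1)!}.
\]
We will choose $N$ so that $\gamma\le\epsilon/4$. Each diagonal entry of the sum has modulus within $\gamma$ of one. Rescaling these entries to modulus one gives a unitary
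\[
\hat U=\sum_z\ket z\bra z\otimes e^{i\varphi_z}e^{i\vartheta_zX_S},\qquad\|\hat U-U\|\le2\gamma .
\]
Let $\eta_z$ be the probability that one application of $\hat U$ gives the wrong outcome. It equals $\sin^2\vartheta_z$ for even $z$ and $\cos^2\vartheta_z$ for odd $z$. The corresponding amplitude for $e^{-iH_0\tau}$ is zero, so
\[
\eta_z\le(\epsilon+2\gamma)^2\le(3\epsilon/2)^2 .
\]

\emph{One round.} Let $L=2k+1$ with $k$ even, and let
\[
M(x)=\sum_{j=k+1}^{L}\binom Ljx^j(1-x)^{L-j}
\]
be the majority polynomial, a maximally flat response of the kind used in Ref.~\cite{LYC}. It satisfies $M(0)=0$, $M(1-x)=1-M(x)$ and
\[
M'(x)=L\binom{2k}kx^k(1-x)^k\ge0\quad\text{for all real }x .
\]
Hence $M(x)/x$ and $[1-M(x)]/(1-x)$ are polynomials of degree $2k$ that are nonnegative on the real line. They can be written as $|R_1(x)|^2$ and $|R_2(x)|^2$, with complex polynomials $R_1$ and $R_2$ of degree $k$. The pair $P(a)=aR_1(a^2)$, $Q(a)=R_2(a^2)$ meets the conditions for Eq.~(\ref{eq:qsp}).

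A round consists of $L$ blocks interleaved with the rotations $e^{i\phi_jZ_S}$, which do not depend on $V$. If every block were $\hat U$, the round would be block diagonal and would give outcome 0 with probability $M(\cos^2\vartheta_z)$. For either parity its error would be $M(\eta_z)$, so
\[
\eta=\max_zM(\eta_z)\le2^{L-1}(3\epsilon/2)^{L+1}=\tfrac14(3\epsilon)^{L+1}.
\]

\emph{Eight rounds.} Result (i) bounds the error of the protocol built from $\hat U$ by $9\eta$. Replacing its $8L$ blocks by the actual $U$ changes the isometry that dilates the protocol by at most $16L\gamma$ in operator norm. Half the diamond distance changes by no more than this. The total error is thus at most
\[
\tfrac94(3\epsilon)^{L+1}+16L\gamma .
\]
Choose the smallest positive $L\equiv1\pmod4$ with $3(3\epsilon)^{L+1}\le\delta$. Choose the smallest positive even $N$ with $\gamma\le\delta/(64L)$, which also ensures $\gamma\le\epsilon/4$. The two terms are then at most $3\delta/4$ and $\delta/4$. Since $T=8L\tau$ and $L\le\ln(3/\delta)/\ln[1/(3\epsilon)]+3$, Eq.~(\ref{eq:upper}) follows.

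The protocol has $8L(N+1)^5$ intervals, with $N=O[\log(L/\delta)]$. For $\epsilon\le1/10$ we have $L=O[\log(1/\delta)]$, which gives the stated pulse count. If $V$ is block diagonal, so is the actual round, and Eq.~(\ref{eq:K}) holds exactly. In that case the $Z_i$ are already conserved. We may then use $U=U_1(\tau)$, which leaves $8L(N+1)$ intervals.

\subsection{Lower bound on the drive time}

We adapt the polynomial method~\cite{Beals}. It suffices to consider the errors $V=(s-1)H_0$, for which $H=sH_0$. They are allowed for $s\in I=[1-r,1+r]$, where $r=\epsilon/\pi<1/2$. Let $q_z(s)$ be the probability that the protocol reports even parity on input $z$, and define
\[
F(s)=1-q_{0000}(s)+q_{1000}(s).
\]
The error guarantee gives $|F|\le2\delta$ on $I$. At $s=0$ the data never interact with $S$, so $F(0)=1$.

Purify all measurements and feedback, and pad the shorter branches after their outcome is recorded. The final state then results from evolution under $sH_0$ for a time $T$, interrupted by operations independent of $s$. For real $s$, its $n$th derivative with respect to $s$ has norm at most $(\|H_0\|T)^n$. The product rule gives
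\[
|F^{(n)}(s)|\le2\sigma^n,\qquad\sigma=2\pi T/\tau .
\]

Let $p$ be the Taylor polynomial of $F$ about $s=1$, of degree $n-1$. Then $|F-p|\le2(\sigma r)^n/n!$ on $I$, and $|F(0)-p(0)|\le2\sigma^n/n!$. Chebyshev's extremal inequality gives $|p(0)|\le(2/r)^{n-1}\max_I|p|$. Together these imply
\[
1\le\frac{2\sigma^n}{n!}+\frac{r(2\sigma)^n}{n!}+2\delta\Big(\frac2r\Big)^{n-1}.
\]
Take $n=\lceil4e\sigma\rceil$, which is at least one because $T=0$ would make $F$ constant. Using $n!\ge(n/e)^n$, the first term is at most $1/2$ and the second at most $1/4$. Therefore
\[
\delta\ge\frac18\Big(\frac r2\Big)^{n-1}\ge\frac18\Big(\frac{\epsilon}{2\pi}\Big)^{8\pi eT/\tau},
\]
which is Eq.~(\ref{eq:lower}). This completes (iv).

\subsection{Extension to the full lattice}

Suppose that the Hamiltonian of a layer of $Z$ checks is a sum over checks. Each term acts on one syndrome qubit and is block diagonal on the data qubits of that check. Terms from different checks then commute, and the Kraus operator of a round is a product of one diagonal operator per check. Let $\eta$ bound the single-round error of every check.

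In frame $g\in G$, flip all data qubits of color $c$ for which $g_c=1$. Every weight-four plaquette contains each color once, so Eq.~(\ref{eq:orbit}) applies to it unchanged.

A weight-two boundary check contains two different colors $a$ and $b$. Its ideal outcome in frame $g$ is shifted by $\chi(g)=g_a+g_b$. We accept it with result $m$ if the outcome is $m+\chi(g)$ in every frame. The accepted amplitude is
\[
\prod_{g\in G}k_{m+\chi(g)}(z_a+g_a,\,z_b+g_b).
\]
Flipping both $z_a$ and $z_b$ is undone by shifting $g$ by the element of $G$ supported on $\{a,b\}$, and this shift preserves $\chi$. The amplitude thus depends only on $z_a+z_b$, and Eq.~(\ref{eq:K}) holds here too.

On a joint eigenstate of the checks, each accepted check acts as a scalar. The remaining operator is supported on the data qubits of the flagged checks. For a computational basis input the checks flag independently, each with probability at most $8\eta$. All effect operators are diagonal, so for any input state a given set of $\ell$ checks is entirely flagged with probability at most $(8\eta)^\ell$.

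\subsection{Incoherent noise}

Suppose that each round also suffers memoryless noise that conserves the data $Z$ operators. Decay and dephasing of $S$, readout errors and data dephasing are of this kind. Reported outcome $m$ then multiplies the matrix element $\rho_{zz'}$ by $C_m(z,z')$, where $C_m$ is a positive semidefinite matrix. A unanimous record multiplies it by
\[
\Gamma_m(z,z')=\prod_{g\in G}C_m(z+g,z'+g).
\]
This matrix is positive semidefinite by the Schur product theorem. Within a parity class it depends only on $z+z'\in G$. Its Fourier coefficients on $G$ are therefore nonnegative, and the accepted map on that class has the form
\[
\rho\mapsto\sum_b\mu_bZ^b\rho Z^b,\qquad\mu_b\ge0,
\]
where $Z^b$ runs over strings of $Z$ operators. Up to normalization this is a stochastic Pauli channel. Multiplying $C_m(z,z')$ by $e^{i[\varphi(z)-\varphi(z')]}$ leaves $\Gamma_m$ unchanged within the class. Coherent phases on the data thus still cancel exactly, and they add nothing to the Pauli error rates.

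\end{document}
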